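\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dmu}{\mathcal{D}_{\mu}}
\newcommand{\Lop}{\mathcal{L}(x,\mathbf{D}_x)}

\begin{document}

\title{A smooth clock for time-changed L\'evy-driven SDEs\\ and their time-fractional Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hahn, Kobayashi and Umarov showed that the solution of a L\'evy-driven stochastic differential equation (SDE), time-changed by the inverse of an independent mixture of stable subordinators, solves a time-changed SDE and is governed by a Kolmogorov equation of distributed order in time. The inverse has singular paths, so it is not evident that the Caputo derivatives in this equation exist. This paper gives a short proof of the theorem in which the inverse is replaced by an explicit process with the same one-dimensional laws and continuously differentiable paths. Differentiability then follows from the chain rule, and the equation follows, at every positive time, from Mecke's formula and a change of variable. No asymptotics of stable densities, resolvents or complex analysis are needed, and the equation is never transformed. A Feynman--Kac formula and the forward equation are obtained as applications.
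\end{abstract}

\section{Introduction}\label{sec:intro}

Kolmogorov equations with a fractional time derivative are a standard model for particles whose motion is interrupted by long periods of trapping \cite{MK}. When several trapping mechanisms act together, the order of the derivative is averaged over a measure $\mu$. The stochastic dynamics behind such equations were identified by Hahn, Kobayashi and Umarov \cite{HKU}, and the purpose of this paper is to give a simpler proof of their theorem.

Let $Y$ solve an SDE driven by a L\'evy process, and let $\Lop$ be its generator. Let $E$ be the inverse of a mixture of stable subordinators with mixing measure $\mu$. The theorem \cite[Theorems 3.5 and 3.6]{HKU} makes two assertions about $X_t=Y_{E_t}$: (i) it solves the same SDE with time-changed noise; and (ii) if $Y$ and $E_t$ are independent, then $u(t,x)=\E[\varphi(X_t)\mid X_0=x]$ solves the Cauchy problem
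\begin{equation}\label{CP}
\Dmu u(t,x)=\Lop u(t,x),\quad u(0,x)=\varphi(x),\qquad t>0,\ x\in\R^n.
\end{equation}
Here $\Dmu=\int\mathbf{D}_*^\beta\,\mu(d\beta)$, and the Caputo derivative $\mathbf{D}_*^\beta u$ is a fractional integral of $\partial u/\partial t$. The main work lies in (ii), and part of it is to show that $\partial u/\partial t$ exists.

The proof in \cite{HKU} estimates the density of $E_t$ by means of the asymptotics of stable densities, expresses the Laplace transform of $u$ through the resolvent, and inverts. It is written out for two stable components and sketched for general $\mu$, and it uses the transform rule for $\mathbf{D}_*^\beta$ without checking differentiability. For bounded semigroups, differentiability is obtained by continuing the transform analytically to a sector, in \cite{BM} for one index and in \cite{MN} for mixtures; see also \cite{Baz} for an approach through Volterra equations. General subordinators are considered in \cite{Toaldo}. For these, Chen \cite{Chen} gives a direct proof, and Bio\v{c}i\'c and Toaldo \cite[Theorem 4.3]{BT} a Laplace transform proof, of the weaker form of the equation in which the time derivative stands outside the fractional integral. That form does not require $\partial u/\partial t$ to exist, and \cite[Remark 2.4(ii)]{Chen} points out that the Caputo form needs more.

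The proof given here rests on the fact that $u$ depends on $E$ only through the law of each single $E_t$. We may therefore use another clock with these laws, and we take the inverse of a random sum of powers,
\[
S(\tau)=\sum_{(z,\beta)\in\Pi}(\tau/z)^{1/\beta},
\]
where $\Pi$ is a Poisson process. This clock is continuously differentiable, so Caputo derivatives can be computed path by path. Their mean is found with one application of Mecke's formula. The result is the identity
\begin{equation}\label{chain}
\Dmu\,\E[g(E_t)]=\E[g'(E_t)],\qquad t>0,
\end{equation}
for $C^1$ functions $g$ whose derivative grows at most exponentially, and (ii) is the case $g(\tau)=\E\varphi(Y_\tau)$. The whole argument consists of Lemmas \ref{lem:clock} and \ref{lem:density} and Theorem \ref{thm:abstract}. It treats finite and continuous mixtures, and bounded and unbounded semigroups, all at once. It also allows the support of $\mu$ to reach both $0$ and $1$. General subordinators and uniqueness of solutions are not addressed.

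Several ingredients are borrowed. The series $S$ is of LePage type \cite{LWZ}, and as a process in $\tau$ it is infinitely divisible with respect to time in the sense of \cite{Mansuy,KM}. For one index, the new clock is the familiar representation $E_t\overset{d}{=}(t/D_1)^\beta$ of \cite{MS04}. Scaling is applied to two indices, at a fixed $\tau$, in \cite[Lemma 3.1]{HKU}, and the freedom to choose among processes with the same marginals is exploited in \cite{BB}. The density formula in Lemma \ref{lem:density} is due to Meerschaert and Scheffler \cite[Theorem 3.1]{MS08}. We prove it afresh, by a variant of size-biased sampling \cite{PPY}. What appears to be new is this proof, together with the use of the smooth paths of $S$ to obtain \eqref{CP}. Assertion (i) is an instance of the change of variable formulas in \cite{Jacod,Kobayashi}; we prove it directly by the usual Riemann sum argument.

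Section \ref{sec:prelim} fixes the setting and lists the textbook facts that are used. Section \ref{sec:main} contains the proof and two examples. Section \ref{sec:forward} applies \eqref{chain} to the forward equation.

\section{Preliminaries and auxiliaries}\label{sec:prelim}

We work on a probability space with a complete right-continuous filtration $(\mathcal F_\tau)$. As in \cite{HKU}, a \emph{mixture of stable subordinators} is a real-valued, adapted, c\`adl\`ag, strictly increasing process $D$ such that
\begin{equation}\label{mix}
\E e^{-sD_\tau}=e^{-\tau\eta(s)},\qquad \eta(s)=\int s^\beta\,\mu(d\beta),\qquad s>0,\ \tau\ge0,
\end{equation}
where $\mu$ is a finite measure on $[0,1)$. For instance, a sum $\sum_i c_iD_{i,\tau}$ of finitely many independent $\beta_i$-stable subordinators, with $c_i>0$, corresponds to $\mu=\sum_i c_i^{\beta_i}\delta_{\beta_i}$. Letting $s\downarrow0$ in \eqref{mix} shows that $\mu(\{0\})=0$. Strict increase forces $\mu\neq0$, so $\eta(s)\to\infty$ as $s\to\infty$.

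The \emph{inverse} $E_t=\inf\{\tau\ge0:D_\tau>t\}$ is a continuous nondecreasing family of stopping times with $E_0=0$. By Markov's inequality,
\begin{equation}\label{tail}
\Prob(E_t>\tau)=\Prob(D_\tau<t)\le e^{st-\tau\eta(s)}\qquad\text{for all } s>0.
\end{equation}
Since $\eta$ is unbounded, $E_t$ has exponential moments of all orders.

Let $v$ be a continuous function from $[0,\infty)$ to a Banach space. We call $v$ \emph{regular} if it is $C^1$ on $(0,\infty)$ and $\|v'\|$ is integrable near $0$. Its \emph{Caputo derivatives}
\[
\mathbf{D}_*^\beta v(t)=\frac1{\Gamma(1-\beta)}\int_0^t(t-r)^{-\beta}v'(r)\,dr,\qquad 0<\beta<1,
\]
then exist for every $t>0$. Put
\[
\rho(d\beta)=\frac{\mu(d\beta)}{\Gamma(1-\beta)},\qquad k(t)=\int t^{-\beta}\rho(d\beta)\quad(t>0),\qquad k(t)=0\quad(t\le0).
\]
By Fubini's theorem, the \emph{distributed order derivative} satisfies
\begin{equation}\label{kernel}
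\Dmu v(t):=\int\mathbf{D}_*^\beta v(t)\,\mu(d\beta)=\int_0^tk(t-r)v'(r)\,dr
\end{equation}
whenever the last integral converges absolutely.

We use two basic properties of a Poisson process $\Pi$ with $\sigma$-finite intensity $\lambda$ \cite[Theorems 3.9 and 4.1]{LP}. For nonnegative measurable $\psi$ and $\Phi$,
\begin{align}
\E\exp\Bigl(-\sum_{p\in\Pi}\psi(p)\Bigr)&=\exp\Bigl(-\int(1-e^{-\psi(p)})\,\lambda(dp)\Bigr),\label{expo}\\
\E\sum_{p\in\Pi}\Phi(p,\Pi)&=\E\int\Phi(p,\Pi+\delta_p)\,\lambda(dp).\label{mecke}
\end{align}
The second is \emph{Mecke's formula}.

Let $B$ be an $(\mathcal F_\tau)$-Brownian motion, $N$ an $(\mathcal F_\tau)$-Poisson random measure with L\'evy measure $\nu$, and $\tilde N$ its compensated version. The L\'evy-driven SDE in $\R^n$ is
\begin{align}
Y_\tau=x&+\int_0^\tau b(Y_{r-})\,dr+\int_0^\tau\sigma(Y_{r-})\,dB_r\label{sde}\\
&+\int_0^\tau\!\!\int_{|w|<1}H(Y_{r-},w)\,\tilde N(dr,dw)+\int_0^\tau\!\!\int_{|w|\ge1}K(Y_{r-},w)\,N(dr,dw).\notag
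\end{align}
The coefficients are continuous and satisfy the usual Lipschitz and growth conditions:
\begin{equation}\label{lip}
b,\ \sigma,\ \text{and the map } y\mapsto H(y,\cdot)\in L^2(\{|w|<1\},\nu)\ \text{are Lipschitz.}
\end{equation}
For bounded coefficients we take from \cite[Chapter 6]{Applebaum} the same form of the classical Kolmogorov equation as \cite{HKU} does:\footnote{For (K), boundedness of $H$ should be read as including $\sup_y\int_{|w|<1}|H(y,w)|^2\nu(dw)<\infty$. Here, as in \cite{HKU}, boundedness is used only through (K).}
\begin{itemize}
\item[(K)] The operators $T_\tau\varphi(x)=\E[\varphi(Y_\tau)\mid Y_0=x]$ form a strongly continuous contraction semigroup on $C_0(\R^n)$. The domain of its generator $\Lop$ contains $C_0^2(\R^n)$.
\end{itemize}
On $C_0^2(\R^n)$ the generator is the pseudo-differential operator
\begin{align}
\Lop\varphi(x)={}&b(x)\cdot\nabla\varphi(x)+\tfrac12\operatorname{tr}\bigl(\sigma\sigma^T(x)\nabla^2\varphi(x)\bigr)\label{gen}\\
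&+\int\bigl[\varphi(x+G(x,w))-\varphi(x)-1_{\{|w|<1\}}G(x,w)\cdot\nabla\varphi(x)\bigr]\nu(dw),\notag
\end{align}
where $G=H$ for $|w|<1$ and $G=K$ for $|w|\ge1$.

Finally, $N(dE_s,dw)$ denotes the random measure that gives mass $N((0,E_t]\times U)$ to $(0,t]\times U$. By optional sampling, in the filtration $(\mathcal F_{E_t})$ its compensator is $dE_s\,\nu(dw)$, and $B_{E_t}$ is a continuous martingale with bracket $E_tI$. This gives a meaning to the time-changed SDE
\begin{align}
X_t=x&+\int_0^t b(X_{s-})\,dE_s+\int_0^t\sigma(X_{s-})\,dB_{E_s}\label{tsde}\\
&+\int_0^t\!\!\int_{|w|<1}H(X_{s-},w)\,\tilde N(dE_s,dw)+\int_0^t\!\!\int_{|w|\ge1}K(X_{s-},w)\,N(dE_s,dw).\notag
\end{align}

\section{Main results and examples}\label{sec:main}

On an auxiliary probability space, let $\Pi$ be a Poisson process on $(0,\infty)\times(0,1)$ with intensity $dz\,\rho(d\beta)$. For $p=(z,\beta)$ and $\tau\ge0$, set
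\[
j_p(\tau)=(\tau/z)^{1/\beta},\qquad S(\tau)=\sum_{p\in\Pi}j_p(\tau).
\]

\begin{lemma}\label{lem:clock}
Almost surely, $S$ is an increasing $C^1$ bijection of $[0,\infty)$ with $S'=\sum_{p\in\Pi}j_p'$, and its inverse $R$ is $C^1$ on $(0,\infty)$ with $0<R'(t)\le R(t)/t$. For each $t\ge 0$, $R(t)$ has the same law as $E_t$.
\end{lemma}

\begin{proof}
For $\tau>0$, the substitution $z=\tau y^{-\beta}$ gives
\[
\int_0^\infty\bigl(1-e^{-sj_p(\tau)}\bigr)dz=\tau\int_0^\infty(1-e^{-sy})\,\beta y^{-1-\beta}dy=\tau\,\Gamma(1-\beta)\,s^\beta.
\]
By \eqref{expo} and \eqref{mix}, $S(\tau)$ has the law of $D_\tau$. So, almost surely, $\Pi$ is nonempty and $S(\ell)<\infty$ for every integer $\ell\ge1$.

Fix such a configuration. Each $j_p$ is convex and increases from $0$ to $\infty$. Hence $0\le j_p'\le j_p(\ell+1)$ on $[0,\ell]$, and the series can be differentiated term by term. Since $\tau j_p'(\tau)=j_p(\tau)/\beta$, we have $\tau S'(\tau)\ge S(\tau)>0$ for $\tau>0$. The claims about the paths follow, because $R'(t)=1/S'(R(t))$. Finally,
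\[
\Prob(R(t)>\tau)=\Prob(S(\tau)<t)=\Prob(D_\tau<t)=\Prob(E_t>\tau).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:density}
For every $t>0$, the law of $R(t)$, and hence of $E_t$, has the density
\[
f_{E_t}(\tau)=\E\,k(t-S(\tau)),\qquad\tau>0.
\]
\end{lemma}

\begin{proof}
Let $h\ge0$ be a Borel function. Adding a point $p=(z,\beta)$ to $\Pi$ changes $S$ into $S+j_p$, and changes $R(t)$ into the root $\tau=\tau(p)$ of the equation $S(\tau)+j_p(\tau)=t$. Since $\sum_{p\in\Pi}j_p'/S'=1$, Mecke's formula gives
\[
\E\,h(R(t))=\E\sum_{p\in\Pi}h(R(t))\frac{j_p'(R(t))}{S'(R(t))}
=\E\int_0^1\!\!\int_0^\infty h(\tau)\,\frac{j_p'(\tau)}{S'(\tau)+j_p'(\tau)}\,dz\,\rho(d\beta).
\]
For fixed $\Pi$ and $\beta$, take the root $\tau$ as the variable of integration. Its equation reads
\[
z=\tau\,(t-S(\tau))^{-\beta},
\]
and this increases from $0$ to $\infty$ as $\tau$ runs through $(0,R(t))$. At the root we have $j_p'(\tau)=(t-S(\tau))/(\beta\tau)$, so
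\[
\frac{dz}{d\tau}=(t-S(\tau))^{-\beta}\Bigl(1+\frac{\beta\tau S'(\tau)}{t-S(\tau)}\Bigr)=(t-S(\tau))^{-\beta}\,\frac{S'(\tau)+j_p'(\tau)}{j_p'(\tau)}.
\]
The two fractions cancel, leaving
\[
\E\,h(R(t))=\E\int_0^1\!\!\int_0^{R(t)}h(\tau)(t-S(\tau))^{-\beta}d\tau\,\rho(d\beta)=\int_0^\infty h(\tau)\,\E\,k(t-S(\tau))\,d\tau.\qedhere
\]
\end{proof}

Part 2) of the next theorem contains the abstract results \cite[Theorems 3.1 and 3.2]{HKU}.

\begin{theorem}\label{thm:abstract}
Let $E$ be the inverse of a mixture \eqref{mix}, and let $\mathcal X$ be a Banach space.
\begin{enumerate}
\item[1)] If $g:[0,\infty)\to\mathcal X$ is $C^1$ and $\|g'(\tau)\|\le Ce^{\omega\tau}$ for some $C,\omega\ge0$, then $v(t)=\E\,g(E_t)$ is regular, and $\Dmu v(t)=\E\,g'(E_t)$ for every $t>0$.
\item[2)] Let $T_\tau$ be a strongly continuous semigroup on $\mathcal X$ with generator $\mathcal A$ and $\|T_\tau\|\le Me^{\omega\tau}$, and let $\varphi\in\operatorname{Dom}(\mathcal A)$. Then $v(t)=\E\,T_{E_t}\varphi$ is regular, takes values in $\operatorname{Dom}(\mathcal A)$, and satisfies
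\[
\Dmu v(t)=\mathcal Av(t)\quad\text{for every } t>0,\qquad v(0)=\varphi.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1) By Lemma \ref{lem:clock}, $v(t)=\E\,g(R(t))$. Fix $t_0>0$. The random variable $W=CR(t_0)e^{\omega R(t_0)}$ is integrable by \eqref{tail}. Since $(g\circ R)'=g'(R)R'$ and $0<R'(t)\le R(t)/t$,
\[
\int_0^{t_0}\|(g\circ R)'(r)\|\,dr\le W,\qquad \|(g\circ R)'(t)\|\le W/t\quad(0<t\le t_0).
\]
By dominated convergence, $v$ is regular and $v'=\E[g'(R)R']$. Now substitute $r=S(\tau)$ and apply Lemma \ref{lem:density}:
\begin{align*}
\int_0^tk(t-r)v'(r)\,dr&=\E\int_0^tk(t-r)\,g'(R(r))R'(r)\,dr\\
&=\E\int_0^\infty k(t-S(\tau))\,g'(\tau)\,d\tau=\E\,g'(E_t).
\end{align*}
The same computation with $\|g'\|$ in place of $g'$ ends in $\E\|g'(E_t)\|<\infty$. This justifies the use of Fubini's theorem, both here and in \eqref{kernel}.

2) Take $g(\tau)=T_\tau\varphi$, so that $g'(\tau)=T_\tau\mathcal A\varphi=\mathcal Ag(\tau)$. Both $g(E_t)$ and $\mathcal Ag(E_t)$ are Bochner integrable, and $\mathcal A$ is closed. Therefore $v(t)\in\operatorname{Dom}(\mathcal A)$ and $\mathcal Av(t)=\E\,\mathcal Ag(E_t)=\E\,g'(E_t)$ \cite[Proposition 1.1.7]{ABHN}. Apply part 1).
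\end{proof}

We can now prove the theorem of Hahn, Kobayashi and Umarov.

\begin{theorem}\label{thm:main}
Let $E$ be the inverse of a mixture \eqref{mix}, let $Y$ solve \eqref{sde}, and put $X_t=Y_{E_t}$.
\begin{enumerate}
\item[1)] The process $X$ solves \eqref{tsde}.
\item[2)] Suppose that the coefficients are bounded, or more generally that \textup{(K)} holds, and that $Y$ is independent of $E_t$ for each $t$. Let $\varphi\in C_0^2(\R^n)$ and $u(t,x)=\E[\varphi(X_t)\mid X_0=x]$. Then $t\mapsto u(t,\cdot)$ is regular as a $C_0(\R^n)$-valued function, takes values in the domain of $\Lop$, and satisfies \eqref{CP} for every $t>0$ and $x\in\R^n$.
\end{enumerate}
In particular, for a finite sum $D_\tau=\sum_ic_iD_{i,\tau}$ the equation is $\sum_ic_i^{\beta_i}\mathbf{D}_*^{\beta_i}u=\Lop u$.
\end{theorem}

\begin{proof}
1) The process $X$ is c\`adl\`ag and $(\mathcal F_{E_t})$-adapted. Fix $t>0$. Let $I(Z)$ be the sum of the four integrals in \eqref{sde} over $(0,E_t]$, with $Z_r$ in place of $Y_{r-}$. Let $I^E(Z)$ be the sum of those in \eqref{tsde} over $(0,t]$, with $Z_s$ in place of $X_{s-}$. Since $X_t=x+I(Y_-)$, we must show that $I(Y_-)=I^E(X_-)$.

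Put $t_i=it/\ell$, $\tau_i=E_{t_i}$ and $\xi_i=X_{t_i}=Y_{\tau_i}$. The step processes
\[
Y^\ell=\sum_{i=0}^{\ell-1}\xi_i1_{(\tau_i,\tau_{i+1}]},\qquad X^\ell=\sum_{i=0}^{\ell-1}\xi_i1_{(t_i,t_{i+1}]}
\]
are predictable for $(\mathcal F_\tau)$ and $(\mathcal F_{E_t})$, respectively. By definition, the increments of the time-changed noise over $(t_i,t_{i+1}]$ are those of the original noise over $(\tau_i,\tau_{i+1}]$. Hence $I(Y^\ell)=I^E(X^\ell)$, term by term. (For the compensated term, restrict to $\varepsilon<|w|<1$, where the identity is pathwise, and let $\varepsilon\downarrow0$.)

As $\ell\to\infty$, both meshes tend to $0$, because $E$ is continuous. So, along each path, $Y^\ell\to Y_-$ on $(0,E_t]$ and $X^\ell\to X_-$ on $(0,t]$, pointwise and boundedly. The drift terms converge by dominated convergence. The large jump terms converge because they are finite sums and $K$ is continuous. By \eqref{lip}, the errors in the martingale terms have predictable brackets at most a constant times
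\[
\int_0^{E_t}|Y^\ell_r-Y_{r-}|^2dr\qquad\text{and}\qquad\int_0^t|X^\ell_s-X_{s-}|^2dE_s,
\]
respectively. These tend to $0$ almost surely, so the errors tend to $0$ in probability by Lenglart's inequality \cite[I.3.30]{JS}. Thus \eqref{tsde} holds almost surely for each $t$, and for all $t$ simultaneously by right-continuity.

2) By independence, $u(t,x)=\E[(T_{E_t}\varphi)(x)]$. Apply part 2) of Theorem \ref{thm:abstract} to the semigroup in (K), and evaluate at $x$.
\end{proof}

\begin{remark}
The processes $R$ and $E$ share only their one-dimensional laws. The clock $R$ is a device for computing $u$, and it plays no part in the SDE.
\end{remark}

\noindent\textit{Example 1. A single stable subordinator.}
If $\mu=\delta_\beta$, then $S(\tau)=\tau^{1/\beta}S(1)$ and $R(t)=(t/S(1))^\beta$. Taking $g(\tau)=e^{c\tau}$ with $c\in\R$ in Theorem \ref{thm:abstract} shows that $v(t)=\E e^{cE_t}$ solves $\mathbf{D}_*^\beta v=cv$, $v(0)=1$. This is the equation of the Mittag-Leffler function.

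\medskip
\noindent\textit{Example 2. A Feynman--Kac formula.}
In the setting of part 2) of Theorem \ref{thm:main}, let $q$ be bounded and continuous, of either sign. By the classical Feynman--Kac formula, $\Lop-q$ generates the semigroup $\E[e^{-\int_0^\tau q(Y_r)dr}\varphi(Y_\tau)\mid Y_0=x]$, whose norm is at most $e^{\tau\|q\|_\infty}$. Since $\int_0^{E_t}q(Y_r)\,dr=\int_0^tq(X_s)\,dE_s$, Theorem \ref{thm:abstract} shows that
\[
u(t,x)=\E\Bigl[\exp\Bigl(-\int_0^tq(X_s)\,dE_s\Bigr)\varphi(X_t)\Bigm|X_0=x\Bigr]
\]
solves $\Dmu u=(\Lop-q)u$ with $u(0,\cdot)=\varphi$.

\section{It\^o's formula and the forward equation}\label{sec:forward}

Identity \eqref{chain} does not involve a semigroup, so it can be combined directly with It\^o's formula. Write $\mathcal L\varphi$ for the right-hand side of \eqref{gen}.

\begin{theorem}\label{thm:forward}
Let $X_t=Y_{E_t}$, where $Y$ solves \eqref{sde} and is independent of $E_t$ for each $t$. If $\varphi\in C_c^\infty(\R^n)$ and $\mathcal L\varphi$ is bounded and continuous, then
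\[
\Dmu\,\E\,\varphi(X_t)=\E\,\mathcal L\varphi(X_t),\qquad t>0.
\]
\end{theorem}

\begin{proof}
By It\^o's formula, $\varphi(Y_\tau)-\int_0^\tau\mathcal L\varphi(Y_r)\,dr$ is a local martingale. It is bounded on bounded intervals, so it is a martingale. Hence $g(\tau)=\E\,\varphi(Y_\tau)$ has the derivative $g'(\tau)=\E\,\mathcal L\varphi(Y_\tau)$. This derivative is bounded, and it is continuous because $Y$ has no fixed jump times. Part 1) of Theorem \ref{thm:abstract} and independence give the result.
\end{proof}

\begin{remark}
When there are no jumps, the condition on $\mathcal L\varphi$ holds for every test function, even for unbounded $b$ and $\sigma$. The law $p_t$ of $X_t$ then satisfies $\Dmu p_t=\mathcal L^*p_t$ in the weak sense. This is the equation derived in \cite[Theorem 4.1]{HKU} for dimension one and finite mixtures.
\end{remark}

\end{document}
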